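\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title[Planes of chains and the discrete Schwarzian KP equation]
{Transversals and planes of chains in Moebius space, and geometric
characterization of the non-commutative discrete Schwarzian
Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


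\begin{abstract}
We give a configuration of five chains whose existence is necessary and
sufficient for six points of a Moebius space over a division algebra to
satisfy the discrete Schwarzian KP equation, in one of its two orderings.
For finite dimensional algebras of characteristic zero we classify
projective planes whose lines are chains, which yields a characterization by
incidence alone. On root lattices of dimension at least four the ordering is
the same everywhere, provided no elementary octahedron is commutative.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the non-commutative discrete Schwarzian
Kadomtsev--Petviashvili (KP) equation \cite{NC,BK}
\begin{equation}\label{eq:SKP}
(\phi_{(jk)}-\phi_{(k)})(\phi_{(jk)}-\phi_{(j)})^{-1}
(\phi_{(ij)}-\phi_{(j)})(\phi_{(ij)}-\phi_{(i)})^{-1}
(\phi_{(ik)}-\phi_{(i)})(\phi_{(ik)}-\phi_{(k)})^{-1}=1 .
\end{equation}
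The unknown $\phi\colon\ZZ^N\to\FF$ has values in a division ring, and
subscripts stand for unit shifts of its arguments.

For $\FF=\CC$ Konopelchenko and Schief \cite{KS} showed that
\eqref{eq:SKP} expresses the concurrency of four circles, each drawn through
three of the six points. For $\FF=\HH$ these circles have in general no
common point. The same authors proved \cite{SK} that the equation, or its
version with the factors in reverse order, is then equivalent to certain
equalities of angles between circles. That description depends on the
Euclidean structure of the quaternions.

Doliwa and Kosiorek \cite{DK} considered an arbitrary division ring. They
identified the equation with the condition for a quadrangular set, and so
related it to Desargues maps \cite{D1,D2}. They then replaced circles by the
chains defined by a central subfield $\KK\subset\FF$, and proved that four
concurrent chains in Moebius--Veblen position give a quadrangular set. This
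condition is only sufficient. In fact, the six points of such a
configuration always lie on a projective line over a \emph{commutative}
subfield (Proposition~\ref{prop:linear}). We therefore ask
\textbf{Question 1: Which configuration of chains is equivalent to the
equation in a general Moebius space?}

A division ring and its opposite have the same chains. Any answer must
therefore admit both orderings of \eqref{eq:SKP}, independently on each
elementary octahedron of the lattice. This raises
\textbf{Question 2: Does the geometric condition nevertheless define a
single equation on the whole lattice?}

After the preparations of Section~\ref{sec:sets} we answer Question~1 twice.
In Section~\ref{sec:five} the common point of the four chains is replaced by
a fifth chain which crosses them with the cross-ratios of five coplanar
lines. Theorem~\ref{th:five} says that such a chain exists exactly when the
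equation holds in one of its orderings. It is valid in any characteristic
and any dimension, finite or not, as soon as $|\KK|\geq5$.
Section~\ref{sec:planes} removes the cross-ratios when $\FF$ is finite
dimensional of characteristic zero: for six points not on one chain the
equation holds, in one of its orderings, exactly when the four chains are in
Moebius--Veblen position or belong to a projective plane made of chains
(Theorem~\ref{th:incidence}). Section~\ref{sec:lattice} answers Question~2
in the affirmative for $N\geq4$, in the absence of commutative octahedra.

The planes which occur here are known in special cases. Over finite fields
they are the scattered linear sets of rank three \cite{LV,LZ}. For
$\RR\subset\HH$ they are Veronese surfaces in $S^4$; by a theorem of
Koll\'ar \cite{Kollar}, these and the two-spheres are the only algebraic
surfaces in a sphere which contain a circle through any two of their points.
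Left and right Hopf maps also appear in Timorin's classification
\cite{Timorin} of analytic maps taking lines to circles in dimension four.
Our classification (Theorem~\ref{th:planes}) covers all finite dimensional
division algebras of characteristic zero, and does not assume the plane to
be algebraic or continuous.

\section{Quadrangular sets in a Moebius space}\label{sec:sets}
\subsection{Chains and their parametrizations}
Throughout, $\KK\neq\FF$ is a subfield of the center of $\FF$ with at least
five elements. Let $\VV=\FF^2$ be the right space of columns and $\VV^*$ the
left space of rows. The point of the projective line
$\FF\cup\{\infty\}$ with coordinate $x\in\FF$ is
$\pt{(x,1)^T}=\ker(1,-x)$.

A basis $u,w$ of $\VV$ defines the map
\[
c(t)=\pt{u+wt},\quad t\in\KK,\qquad c(\infty)=\pt{w}.
\]
We call $c$ a \emph{parametrization}, and its image a \emph{chain}. Exactly
one parametrization takes three given distinct values at three given
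distinct parameters, and two parametrizations of a chain differ by an
element of $\mathrm{PGL}_2(\KK)$. The chains through $\infty$ are the
straight lines of the affine $\KK$-space $\FF$. See \cite{Herzer} for these
facts. A bijection between two chains is \emph{projective} if it takes
parametrizations to parametrizations.

If $\xi,\eta$ is the basis dual to $u,w$ then $c(t)=\ker(t\xi-\eta)$. Thus
$\VV^*$ defines the same chains and parametrizations as $\VV$, compare
\cite{BH}. Every statement below has therefore a \emph{dual}, in which
vectors are replaced by covectors and products are reversed.

For distinct points $p,q$ and $\mu\in\KK\setminus\{0\}$ let $D(p,q;\mu)$ be
the linear map of $\VV$ which is the identity on $p$ and multiplication by
$\mu$ on $q$.

\begin{Lem}\label{lem:param}
Let $c$ be a parametrization.
\begin{enumerate}
\item[(i)] If $b_1,b_2,b_3\in\KK$ are distinct and the non-zero vectors
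$v_k\in c(b_k)$ have sum zero, then $c(\infty)=\pt{\sum_k v_kb_k}$.
\item[(ii)] Let $r(t)=(t-\alpha)/(t-\beta)$, where $\alpha,\beta\in\KK$ are
distinct. For $s,t\notin\{\alpha,\beta\}$ the map
$D\bigl(c(\alpha),c(\beta);r(t)/r(s)\bigr)$ sends $c(s)$ to $c(t)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The polynomial $\sum_k v_k\prod_{l\neq k}(t-b_l)$ has degree one and leading
coefficient $\sum_k v_kb_k$, and its value at $b_k$ spans $c(b_k)$. This
gives (i). For (ii) write $c(t)=\pt{u+w\,r(t)}$ with suitable
$u\in c(\alpha)$ and $w\in c(\beta)$.
\end{proof}

\subsection{The two multi-ratio conditions}
A \emph{sextuple} consists of six distinct points $x_{ij}=x_{ji}$, labeled
by pairs of distinct indices from $\{1,2,3,4\}$. We denote by $C_i$ the
chain through the three points $x_{ij}$, $j\neq i$. The \emph{complementary}
sextuple is obtained by replacing each label by its complement. A sextuple
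is \emph{commutative} if, in some coordinate, it lies in
$\mathbb{E}\cup\{\infty\}$ for a commutative subfield
$\mathbb{E}\subset\FF$.

\begin{Def}
A sextuple is \emph{right} if there are non-zero vectors
$v_{ij}\in x_{ij}$ such that
\begin{equation}\label{eq:v}
v_{ji}=-v_{ij},\qquad \sum_{j\neq i}v_{ij}=0,\quad i=1,2,3,4 .
\end{equation}
It is \emph{left} if the same relations hold for non-zero covectors
$\xi_{ij}$ with kernels $x_{ij}$.
\end{Def}

Part (ii) of the next result restates the characterization of quadrangular
sets from \cite{DK}, and for quaternions part (iii) is in \cite{SK}. We give
the proofs in order to fix the orderings.

\begin{Prop}\label{prop:mr}
\begin{enumerate}
\item[(i)] A sextuple of finite points is right if and only if
\begin{equation}\label{eq:R}
(x_{23}-x_{34})(x_{23}-x_{24})^{-1}(x_{12}-x_{24})(x_{12}-x_{14})^{-1}
(x_{13}-x_{14})(x_{13}-x_{34})^{-1}=1 .
\end{equation}
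It is left if and only if \eqref{eq:R} holds with the six factors reversed.
\item[(ii)] A sextuple is left if and only if $x_{ij}=\pt{w_i-w_j}$ for some
$w_1,\dots,w_4\in\VV$, that is, if it is the quadrangular set cut at
infinity by a quadrangle of the affine plane $\VV$.
\item[(iii)] Passing to the complementary sextuple exchanges right and left.
\item[(iv)] A right or left sextuple is of both types if and only if it is
commutative.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) Put $v_{ij}=(x_{ij},1)^T\lambda_{ij}$. The fourth sum in \eqref{eq:v}
vanishes when the other three do. These can be solved for $\lambda_{i4}$
exactly when
\[
(x_{ij}-x_{i4})\lambda_{ij}=(x_{ki}-x_{i4})\lambda_{ki}
\]
for the three cyclic permutations $(i,j,k)$ of $(1,2,3)$. This system has a
non-zero solution if and only if \eqref{eq:R} holds. The second claim is
dual.

(ii) We may assume that the points are finite, $w_4=0$ and
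$w_i=(x_{i4},1)^T\lambda_i$. The conditions become
$(x_{ij}-x_{i4})\lambda_i=(x_{ij}-x_{j4})\lambda_j$ for $i,j\leq3$. They
have a non-zero solution if and only if the reversed equation \eqref{eq:R}
holds.

(iii) If $x_{ij}=\pt{w_i-w_j}$, put $v_{ij}=w_k-w_l$ for even permutations
$(i,j,k,l)$. These vectors show that the complementary sextuple is right.
Dually, the complement of a right sextuple is left.

(iv) Normalize $x_{12}=\infty$, $x_{34}=0$, $x_{23}=1$; for a commutative
sextuple this can be done over $\mathbb{E}$. With $v_{23}=(1,1)^T$ relations
\eqref{eq:v} give $v_{21}=(x_{24}-1,0)^T$, $v_{31}=(1,x_{13}^{-1})^T$ and
$v_{14}=(x_{24},x_{13}^{-1})^T$. The right and the left conditions are
therefore
\begin{equation}\label{eq:ab}
x_{14}=x_{24}x_{13}\qquad\text{and}\qquad x_{14}=x_{13}x_{24},
\end{equation}
respectively. They agree exactly when $x_{13}$ and $x_{24}$ commute.
\end{proof}

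With $x_{i4}=\phi_{(i)}$ and $x_{ij}=\phi_{(ij)}$ for $i,j\leq3$, condition
\eqref{eq:R} is equation \eqref{eq:SKP}.

\subsection{Linear planes and the Moebius--Veblen configuration}
Let $U=\{t\in\KK^4:\sum_i t_i=0\}$, and let $e_1,\dots,e_4$ be the standard
basis of $\KK^4$. The lines $\ell_i=\{t_i=0\}$ form a complete quadrilateral
in the plane $\PP(U)$. For a right sextuple, relations \eqref{eq:v} say that
\begin{equation}\label{eq:T}
T(e_k-e_l)=v_{ij},\qquad (i,j,k,l)\ \text{an even permutation},
\end{equation}
defines a $\KK$-linear map $T\colon U\to\VV$. The map
$\Lambda[t]=\pt{Tt}$ sends $\ell_i\cap\ell_j$ to $x_{ij}$.

\begin{Def}
A \emph{plane of chains} is a set $\Pi$ of points, together with a family of
chains contained in $\Pi$ and called its lines, which satisfies the axioms
of a projective plane.
\end{Def}

Suppose that a $\KK$-linear map $T\colon U\to\VV$ and the associated map
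$\Lambda$ are both injective. Then $\Lambda$ takes every line onto a chain,
so its image is a plane of chains. We call it a \emph{right linear plane}.
Left linear planes are defined dually.

Following \cite{DK}, we call a sextuple \emph{Moebius--Veblen} if, for some
choice of the point $\infty$, the chains $C_i$ are four distinct straight
lines of one affine plane, and $x_{ij}$ is the finite common point of $C_i$
and $C_j$, or $\infty$ if they are parallel.

\begin{Prop}\label{prop:linear}
A Moebius--Veblen sextuple is right, left and commutative. For any right
sextuple, either the six points lie on one chain, or the sextuple is
Moebius--Veblen, or $\Lambda$ is injective and $C_i=\Lambda(\ell_i)$ are
lines of a right linear plane.
\end{Prop}
\begin{proof}
Let a Moebius--Veblen sextuple be given by four lines of the plane
$p+\KK\alpha+\KK\beta$. The projective closure of this plane can be
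identified with $\PP(U)$ so that the four lines become $\ell_i$. The map
$T(s_1,s_2,s_0)=(\alpha s_1+\beta s_2+ps_0,\,s_0)^T$ then gives, by
\eqref{eq:T}, vectors satisfying \eqref{eq:v}. The change of coordinate
$x\mapsto\alpha^{-1}(x-p)$ moves the plane into the commutative field
$\KK(\alpha^{-1}\beta)$. So the sextuple is right and commutative, and hence
also left.

Now take any right sextuple. If $T$ has a kernel then $T(U)$ is spanned over
$\KK$ by $v_{12}$ and $v_{13}$, and all six points lie on $C_1$. Suppose
that $T$ is injective but $\Lambda$ is not. Then $\Lambda$ contracts a line,
different from all $\ell_i$, to a point, which we take as $\infty$. In a
suitable basis of $U$ we have
$T(s_1,s_2,s_0)=(\alpha s_1+\beta s_2+ps_0,\,qs_0)^T$, with $q\neq0$ and
$\alpha,\beta$ independent over $\KK$. Off the contracted line $\Lambda$ is
the injective affine map
$(s_1,s_2)\mapsto(\alpha s_1+\beta s_2+p)q^{-1}$, so the sextuple is
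Moebius--Veblen.
\end{proof}

\section{The fifth chain}\label{sec:five}
Fix a sextuple and a quadruple $a=(a_1,a_2,a_3,a_4)$ of distinct elements of
$\KK$, and write $a_{ij}=a_i-a_j$. Define the parametrization $c_i$ of $C_i$
and the point $y_i\in C_i$ by
\[
c_i(a_j)=x_{ij}\quad(j\neq i),\qquad y_i=c_i(\infty).
\]

\begin{Def}
The sextuple \emph{closes} at $a$ if there is a parametrization $c_5$ with
$c_5(a_i)=y_i$ for $i=1,2,3,4$. In other words, the points $y_i$ are
distinct, lie on a chain $C_5$, and have the same cross-ratio as the numbers
$a_i$. We call $C_5$ a \emph{Menelaus transversal} of $C_1,\dots,C_4$.
\end{Def}

With $a_5=\infty$ the definition takes the symmetric form
$c_i(a_j)=c_j(a_i)$, $1\leq i<j\leq5$. This is the pattern of cross-ratios
in which the lines $\ell_1,\dots,\ell_4$ and
$\ell_a=\{\sum_i a_it_i=0\}$ of $\PP(U)$ cut one another.

\begin{Th}\label{th:five}
The following properties of a sextuple are equivalent:
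\begin{enumerate}
\item[(a)] it is right or left;
\item[(b)] its chains $C_1,\dots,C_4$ have a Menelaus transversal;
\item[(c)] it closes at every $a$ for which $y_2\neq y_3$.
\end{enumerate}
\end{Th}
\begin{proof}
For any vectors satisfying \eqref{eq:v} put $u_i=\sum_{j\neq i}v_{ij}a_j$.
Antisymmetry gives $\sum_iu_i=0$ and $\sum_iu_ia_i=0$, that is
\begin{equation}\label{eq:u}
u_1a_{14}=-u_2a_{24}-u_3a_{34},\qquad u_4a_{14}=u_2a_{21}+u_3a_{31}.
\end{equation}

(a)$\Rightarrow$(c). By duality we may assume that the sextuple is right.
Then $y_i=\pt{u_i}$ by Lemma~\ref{lem:param}(i), and $u_2,u_3$ is a basis
because $y_2\neq y_3$. By \eqref{eq:u} the parametrization
\[
c_5(t)=\pt{u_2\,a_{12}a_{24}(t-a_3)+u_3\,a_{13}a_{34}(t-a_2)}
\]
satisfies $c_5(a_i)=y_i$ for all $i$.

(c)$\Rightarrow$(b). Fix distinct $a_1,a_3,a_4$. The point $y_2$ does not
depend on $a_2$, while $y_3$ depends on $a_2$ injectively, by
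Lemma~\ref{lem:param}(i). Since $|\KK|\geq5$, some
$a_2\notin\{a_1,a_3,a_4\}$ gives $y_2\neq y_3$.

(b)$\Rightarrow$(a). Suppose that the sextuple closes at $a$. Consider the
maps
\[
D_1=D\Bigl(x_{12},x_{13};\frac{a_{34}}{a_{24}}\Bigr),\quad
D_5=D\Bigl(y_2,y_3;\frac{a_{24}a_{31}}{a_{34}a_{21}}\Bigr),\quad
D_4=D\Bigl(x_{24},x_{34};\frac{a_{21}}{a_{31}}\Bigr),
\]
whose three multipliers have product $1$. Apply Lemma~\ref{lem:param}(ii),
with $\alpha=a_2$ and $\beta=a_3$, to $c_1$, $c_5$ and $c_4$. It gives
\[
x_{14}\overset{D_1}{\longmapsto}y_1\overset{D_5}{\longmapsto}y_4
\overset{D_4}{\longmapsto}x_{14}.
\]
Thus $x_{14}$ is a fixed point of $g=D_4D_5D_1$. The map $g$ depends only on
$a$ and on the other five points. We shall find all its fixed points.

Choose a non-zero $v_{23}\in x_{23}$. Relations \eqref{eq:v} for $i=2,3$
determine non-zero vectors $v_{ij}\in x_{ij}$ for all labels except $14$.
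Define
\[
v_{14}=-v_{41}=-v_{12}-v_{13}\neq0,\qquad x_R=\pt{v_{14}}.
\]
Then all of \eqref{eq:v} holds, so the sextuple is right if $x_{14}=x_R$.
Relations \eqref{eq:u} hold as well, $u_2$ and $u_3$ span $y_2$ and $y_3$,
and
\[
u_1=v_{12}a_{24}+v_{13}a_{34},\qquad u_4=v_{42}a_{21}+v_{43}a_{31}.
\]
From these formulas and \eqref{eq:u} we read off
\[
D_1v_{14}=-u_1\frac{1}{a_{24}},\qquad
D_5u_1=-u_4\frac{a_{24}}{a_{21}},\qquad
D_4u_4=(v_{42}+v_{43})a_{21}=v_{14}a_{21}.
\]
Consequently
\begin{equation}\label{eq:ker}
gv_{14}=v_{14}.
\end{equation}

The dual construction gives a non-zero covector $\xi_{14}$ such that the
sextuple is left if $x_{14}$ equals $x_L=\ker\xi_{14}$. The dual counterpart
of $D=D(p,q;\mu)$ is the map $\xi\mapsto\mu\,\xi D^{-1}$, because this map
fixes the covectors vanishing on $p$ and multiplies by $\mu$ those vanishing
on $q$. As the multipliers have product $1$, the dual of \eqref{eq:ker} is
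$\xi_{14}g^{-1}=\xi_{14}$. Hence $g-1$ annihilates $x_R$, and its image is
contained in $x_L$.

Next, $g\neq1$. Otherwise a non-zero $v\in x_{24}$, being fixed by $D_4$,
would satisfy
\[
D_1v-v=D_5^{-1}v-v .
\]
The left side lies in $x_{13}$ and the right side in $y_3\neq x_{13}$, so
both vanish. Since $a_{34}\neq a_{24}$, this forces $v\in x_{12}$, which is
impossible.

The kernel of $g-1$ is therefore exactly $x_R$. If $v$ spans $x_{14}$ then
$(g-1)v=v\lambda$ for some $\lambda\in\FF$. For $\lambda=0$ we get
$x_{14}=x_R$. For $\lambda\neq0$ the vector $v$ lies in the image of $g-1$,
and $x_{14}=x_L$.
\end{proof}

For a right sextuple \eqref{eq:T} gives $u_1=T(0,a_{43},a_{24},a_{32})$, and
similarly for the other indices. Hence
\begin{equation}\label{eq:y}
y_i=\Lambda(\ell_i\cap\ell_a).
\end{equation}

Together with Proposition~\ref{prop:mr}(iii), the theorem gives a
counterpart of the classical Miquel--Clifford theorem which needs no point
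of concurrency.

\begin{Cor}
The chains $C_1,\dots,C_4$ have a Menelaus transversal if and only if the
four chains through the triples $x_{ij},x_{jk},x_{ik}$ have one.
\end{Cor}

\begin{Rem}
In $\HH$ take $x_{12}=\infty$, $x_{34}=0$, $x_{23}=1$, $x_{24}=\mathbf{i}$,
$x_{13}=\mathbf{j}$ and $a=(0,1,2,3)$. By \eqref{eq:ab} the sextuple closes
exactly for $x_{14}=\pm\mathbf{k}$. The fifth circle then passes through
\[
y_1=-\mathbf{j}\pm2\mathbf{k},\quad y_2=-2+3\mathbf{i},\quad
y_3=\tfrac1{13}(-2+3\mathbf{j}),\quad
y_4=\tfrac15(-\mathbf{i}\pm2\mathbf{k}).
\]
Neither sextuple is commutative, so neither is Moebius--Veblen. The
reflection $\mathbf{k}\mapsto-\mathbf{k}$ exchanges them and preserves
chains and their parametrizations. Thus no condition on chains can separate
the two cases in (a). The alternative \eqref{eq:ab} is the one familiar from
Hua's theorem \cite{Hua} on automorphisms and anti-automorphisms.
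\end{Rem}

\begin{Rem}
In characteristic zero the $a_i$ can be chosen rational. Every point of a
chain with rational parameter arises from three such points by finitely many
harmonic conjugations. Each of these is a parallelogram construction, once
one of the points is sent to infinity. The closure test is then a finite
construction with chains and tangent chains, also when $\FF$ has infinite
dimension.
\end{Rem}

\section{Projective planes of chains}\label{sec:planes}
In this section $\KK$ has characteristic zero and $d=\dim_\KK\FF$ is finite.
Varieties are considered over an algebraic closure $\bar\KK$, and closures
refer to the Zariski topology. We fix a plane of chains $\Pi$. Our aim is to
show that its incidences force the cross-ratios of Section~\ref{sec:five}.

\subsection{Perspectivities}
Take a point $z\in\Pi$ as $\infty$, and regard $\FF$ as the set of
$\KK$-points of the affine part of $\PP^d$. The lines of $\Pi$ through $z$
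are straight. We call them \emph{rays}, and identify them with lines of
$\PP^d$. Two distinct rays have no common affine point, because such a point
would be $\KK$-rational.

The letter $\Gamma$ will denote lines of $\Pi$ which are not rays. Up to an
injective affine map, a parametrization of $\Gamma$ has the form
$t\mapsto(t+p)^{-1}$ with $p\in\FF\setminus\KK$. Let $m$ be the minimal
polynomial of $-p$ over $\KK$, of degree $n\geq2$. Then
\[
(t+p)^{-1}=\frac{h_0+h_1t+\dots+h_{n-1}t^{n-1}}{m(t)},
\]
where $h_0,\dots,h_{n-1}$ is a basis of $\KK(p)$. So the closure
$\bar\Gamma$ is a rational normal curve of degree $n$, its $\KK$-points are
the points of $\Gamma$, and the parametrizations of $\Gamma$ are the
$\KK$-isomorphisms $\PP^1\to\bar\Gamma$.

\emph{Each ray meets $\bar\Gamma$ in exactly one point.} Indeed, they have
exactly one common $\KK$-point. A line contains at most two points of a
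rational normal curve, so a second common point would also be
$\KK$-rational.

\begin{Lem}\label{lem:surface}
The closure $S\subset\PP^d$ of $\Pi\setminus\{z\}$ is an irreducible
surface. It is swept out by an irreducible projective curve $Z$ of lines,
which is defined over $\KK$ and contains infinitely many rays. Let
$S^\circ$ be the set of smooth affine points of $S$. Each $P\in S^\circ$
lies on a unique line $\rho(P)\in Z$, and $\rho\colon S^\circ\to Z$ is a
$\KK$-morphism. For $P\in\Pi\cap S^\circ$ the line $\rho(P)$ is the ray
through $P$.
\end{Lem}
\begin{proof}
Take the closure of the infinite set of rays in the Grassmannian, and let
$Z$ be an irreducible component of positive dimension. The rays belonging to
$Z$ are dense in it. Therefore $Z$ is defined over $\KK$, and every line of
$Z$ meets every $\bar\Gamma$.

The set $S$ is not a plane. Otherwise all rays would be parallel and tangent
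to the conic $\bar\Gamma$, whereas at most two tangents of a conic pass
through one point.

Suppose that $\dim Z\geq2$, and fix $\Gamma_1\neq\Gamma_2$. All rays but one
join a point of $\bar\Gamma_1$ to a different point of $\bar\Gamma_2$. Such
joins form an irreducible family of dimension at most two, so all of them
belong to $Z$. For $P\in\Gamma_1\setminus\Gamma_2$ consider the cone over
$\bar\Gamma_2$ with vertex $P$. A curve $\bar\Gamma$ which avoids $P$ meets
all its generators, and hence lies on it. These infinitely many curves cover
$\Pi\setminus\{z,P\}$, so the cone equals $S$. Thus $S$ is a cone with three
non-collinear vertices, that is a plane. This contradiction shows that
$\dim Z=1$.

The lines of $Z$ sweep out an irreducible surface. It contains infinitely
many points of each $\Gamma$, and hence every $\bar\Gamma$. So this surface
is $S$.

Let $W=\{(L,P):L\in Z,\ P\in L\}$. A point which lies on infinitely many
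lines of $Z$ lies on all of them, in particular on two rays, and is not
affine. So the projection $W\to S$ has finite fibers over affine points.

Suppose that a general point of $S$ lies on two lines of $Z$. Then a general
line of $Z$ meets infinitely many others, hence all of them, and so any two
lines of $Z$ meet. The rays in $Z$ are then parallel, and all lines of $Z$
pass through one point at infinity. Two such lines have no common affine
point, a contradiction. Hence $W\to S$ is generically injective, and so
birational, the characteristic being zero.

By Zariski's main theorem \cite[III.9]{Mumford}, a surjective birational
morphism with finite fibers onto a normal variety is an isomorphism. Applied
over $S^\circ$, this gives $\rho$.

Finally, let $L\subset S$ be the ray through $P\in\Pi\cap S^\circ$. If
$L\notin Z$ then $\rho$ is not constant on $L\cap S^\circ$, so its image
contains a ray. That ray meets $L$ in an affine point, which is impossible.
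Thus $L=\rho(P)$.
\end{proof}

Call $P\in\Pi$ \emph{singular} if it is a singular point of the surface $S$
built from a point $z\neq P$ of $\Pi$. This depends neither on $z$ nor on
the coordinate. Indeed, a change of coordinate is composed of affine maps
and at most one inversion, and inversion is an automorphism of the open set
of units of $\FF\otimes_\KK\bar\KK$, which contains $\FF\setminus\{0\}$.

Call a line of $\Pi$ \emph{regular} if it has only finitely many singular
points. The singular locus of $S$ contains finitely many curves, so
\emph{all but finitely many lines of $\Pi$ are regular}.

\begin{Lem}\label{lem:persp}
Every perspectivity between two regular lines of $\Pi$ is projective.
\end{Lem}
\begin{proof}
Take the center $z$ of the perspectivity as $\infty$. Let $\tilde Z$ be the
normalization of $Z$, and let $L_\tau$ be the line corresponding to
$\tau\in\tilde Z$.

For a regular $\Gamma$ the restriction of $\rho$ to
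$\bar\Gamma\cap S^\circ$ is not constant. Its fibers over the infinitely
many rays in $Z$ have at most one point, so in characteristic zero it has
degree one. Its inverse extends to a $\KK$-isomorphism
$\gamma_\Gamma\colon\tilde Z\to\bar\Gamma$. The closed condition
$\gamma_\Gamma(\tau)\in L_\tau$ holds for general $\tau$, hence for all
$\tau$. Also, all but finitely many rays meet $\Gamma$ in $S^\circ$, and so
have the form $L_\sigma$ with $\sigma\in\tilde Z(\KK)$. Call the remaining
rays exceptional.

We claim that $L_\tau$ is a ray for every $\tau\in\tilde Z(\KK)$. Suppose it
is not. For a regular $\Gamma$ let $M$ be the ray through
$\gamma_\Gamma(\tau)\in\Gamma$. If $M=L_\sigma$ then
$\gamma_\Gamma(\sigma)$ and $\gamma_\Gamma(\tau)$ both equal the point
$M\cap\bar\Gamma$, so $\sigma=\tau$, a contradiction. Hence $M$ is
exceptional. Every regular $\Gamma$ therefore passes through one of the
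finitely many points at which $L_\tau$ meets exceptional rays. This is
impossible, because infinitely many lines of $\Pi$ avoid any given finite
set.

It follows that the perspectivity $\Gamma\to\Gamma'$ between regular lines
is the restriction of $\gamma_{\Gamma'}\circ\gamma_\Gamma^{-1}$ to
$\KK$-points.
\end{proof}

\begin{Lem}\label{lem:menelaus}
Let $C_1,\dots,C_5$ be regular lines of $\Pi$, no three of them concurrent.
Then $C_5$ is a Menelaus transversal for the sextuple $x_{ij}=C_i\cap C_j$,
$i,j\leq4$.
\end{Lem}
\begin{proof}
Put $y_i=C_i\cap C_5$. Parametrize $C_4$ so that $c_4(\infty)=y_4$, and let
$a_j=c_4^{-1}(x_{j4})$ for $j\leq3$. Parametrize $C_5$ so that
$c_5(a_j)=y_j$ for $j\leq3$, and let
$a_4=c_5^{-1}(y_4)\in\KK\cup\{\infty\}$. For $i\leq3$ define $c_i$ by
$c_i(a_j)=x_{ij}$.

In these parameters the perspectivities $C_5\to C_4$ and $C_4\to C_1$ with
center $x_{23}$ fix $a_2$ and $a_3$. By Lemma~\ref{lem:persp} they multiply
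$r(t)=(t-a_2)/(t-a_3)$ by constants $\mu$ and $\mu'$. The first fixes the
point $y_4$ and the second fixes $x_{14}$, so
\[
\mu\,r(a_4)=1,\qquad \mu'\,r(a_1)=r(a_4).
\]
Their composition fixes $y_1$, whence
$r(c_1^{-1}(y_1))=\mu\mu'r(a_1)=1$. Thus $c_1(\infty)=y_1$, and
$a_4\neq\infty$ because $x_{14}\neq y_1$. In the same way the centers
$x_{13}$ and $x_{12}$ give $c_2(\infty)=y_2$ and $c_3(\infty)=y_3$.
\end{proof}

\subsection{Classification and the incidence characterization}
\begin{Th}\label{th:planes}
Let $\KK$ have characteristic zero and let $\dim_\KK\FF$ be finite. Then
every plane of chains is a right or a left linear plane.
\end{Th}
\begin{proof}
Choose regular lines $C_1,\dots,C_4$ of $\Pi$, no three concurrent, and put
$x_{ij}=C_i\cap C_j$. Call a line \emph{ordinary} if it is regular and
avoids these six points. Through any other point of $\Pi$ all but finitely
many lines are ordinary.

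By Lemma~\ref{lem:menelaus} and Theorem~\ref{th:five} the sextuple is right
or left. By duality assume that it is right. The four chains have no common
point, so by Proposition~\ref{prop:linear} they are lines of the right
linear plane $\Pi'=\Lambda(\PP(U))$. Every ordinary line is a Menelaus
transversal, so by \eqref{eq:y} it is a line $\Lambda(\ell_a)$ of $\Pi'$. In
particular $\Pi\subset\Pi'$.

Let $M$ be any line of $\Pi$. Choose $P\in M$ different from the six points,
and $i$ with $P\notin C_i$. In each of the two planes the lines through $P$
correspond bijectively to the points of $C_i$. Hence all but finitely many
lines of $\Pi'$ through $P$ are ordinary lines of $\Pi$ different from $M$,
and these meet $M$ only at $P$. The infinite set $M$ is thus covered by
finitely many lines of $\Pi'$. It shares three points with one of them, and
so coincides with it.

Every line of $\Pi$ is therefore a line of $\Pi'$. The two pencils at $P$
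then coincide, and $\Pi=\Pi'$.
\end{proof}

\begin{Th}\label{th:incidence}
Under the same assumptions, a sextuple not contained in one chain is right
or left if and only if it is Moebius--Veblen or its chains $C_1,\dots,C_4$
are lines of a plane of chains.
\end{Th}
\begin{proof}
Proposition~\ref{prop:linear} and its dual give the necessity, and also the
sufficiency of the first condition.

Let $C_1,\dots,C_4$ be lines of a plane of chains. If two of them coincided,
each of the others would share two points with that line, and all six points
would lie on it. So the four lines are distinct, and no three are concurrent
because the points $x_{ij}$ are distinct. By Theorem~\ref{th:planes} the
plane is linear, say right. After a linear transformation of $U$ we have
$C_i=\Lambda(\ell_i)$, and \eqref{eq:T} defines vectors satisfying
\eqref{eq:v}.
\end{proof}

\begin{Rem}
For $\RR\subset\CC$ there are no planes of chains, since the surface $S$
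would be a plane. Theorem~\ref{th:incidence} then reduces to the result of
\cite{KS}. On the other hand, every non-commutative quadrangular set falls
under the second alternative.
\end{Rem}

\section{Desargues maps into a Moebius space}\label{sec:lattice}
We return to the general assumptions of Section~\ref{sec:sets}. Let
$Q(A_N)=\{n\in\ZZ^{N+1}:\sum_in_i=0\}$ with $N\geq3$, and let now
$e_1,\dots,e_{N+1}$ be the standard basis of $\ZZ^{N+1}$. The octahedra of
this root lattice are the sets
\[
O(b,J)=\{b+e_i+e_j:\ i,j\in J,\ i\neq j\},\qquad
\textstyle\sum_ib_i=-2,\quad |J|=4 .
\]
We consider maps $\phi\colon Q(A_N)\to\FF\cup\{\infty\}$ which are injective
on every octahedron. Each octahedron then gives a sextuple
$x_{ij}=\phi(b+e_i+e_j)$. Its chains $C_i$ pass through the triples which a
Desargues map \cite{D1,D2} would send to collinear points.

Identify $n\in\ZZ^N$ with $\sum_in_i(e_i-e_{N+1})$. By
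Proposition~\ref{prop:mr}(i), equation \eqref{eq:SKP} says that the
octahedra with $N+1\in J$ are right. We understand the equation in this way
also when $\phi$ takes the value $\infty$.

\begin{Def}
The map $\phi$ is a \emph{chain Desargues map} if for every octahedron the
four chains $C_i$ have a Menelaus transversal.
\end{Def}

The next lemma is the known four dimensional consistency of the equation
\cite{D1,ABS}.

\begin{Lem}\label{lem:three}
Let $x_{ij}$, $1\leq i<j\leq5$, be ten distinct points. If three of the five
sextuples obtained by omitting an index are left, then all five are left.
The same holds for right sextuples.
\end{Lem}
\begin{proof}
We may assume that the three sextuples are those which contain both indices
$1$ and $2$. Put $w_1=0$ and let $w_2$ span $x_{12}$. For $k=3,4,5$ there is
a unique $w_k\in x_{1k}$ with $w_k-w_2\in x_{2k}$. By
Proposition~\ref{prop:mr}(ii) the sextuple with indices $1,2,k,l$ comes from
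a quadrangle. After a translation and a rescaling its first two vertices are
$w_1,w_2$, and then the other two are $w_k,w_l$. So
$x_{ij}=\pt{w_i-w_j}$ for all ten labels. The second claim is dual.
\end{proof}

\begin{Th}\label{th:lattice}
Let $\phi$ be injective on every octahedron. If $\phi$ solves
\eqref{eq:SKP}, or the reversed equation, then it is a chain Desargues map.
Conversely, let $N\geq4$ and let $\phi$ be a chain Desargues map with no
commutative octahedron. Then either $\phi$ solves \eqref{eq:SKP} on the
whole lattice, or it solves the reversed equation on the whole lattice.
\end{Th}
\begin{proof}
Let $\phi$ solve \eqref{eq:SKP}. If $N+1\notin J$ then $O(b,J)$ is right by
Lemma~\ref{lem:three}, applied to the indices $J\cup\{N+1\}$. So all
octahedra are right, and Theorem~\ref{th:five} applies. The reversed case is
dual.

For the converse, Theorem~\ref{th:five} and Proposition~\ref{prop:mr}(iv)
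show that each octahedron has exactly one type, right or left. Let $H$ be a
set of five indices. Among the five octahedra $O(b,H\setminus\{k\})$,
$k\in H$, at least three have the same type. By Lemma~\ref{lem:three} all
five have that type. Hence the type of $O(b,J)$ depends only on $b$.

Now let $\sum_im_i=-3$. Label the ten vertices $m+e_i+e_j+e_k$, with
distinct $i,j,k\in H$, by the pairs $H\setminus\{i,j,k\}$. Omitting the
index $k$ from these labels gives the octahedron
$O(m+e_k,H\setminus\{k\})$ with its complementary labeling. By
Proposition~\ref{prop:mr}(iii) and the same argument, these five octahedra
have a common type. So the type does not change when $b$ is shifted by a
root $e_k-e_l$. The roots generate the lattice, and the type is constant.
\end{proof}

\section{Conclusion}
Concurrency of four chains accounts only for commutative quadrangular sets.
A Menelaus transversal accounts for all of them, and for $N\geq4$ it
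recovers the non-commutative discrete Schwarzian KP equation up to one
global choice of ordering, as long as no octahedron is commutative. For
finite dimensional algebras of characteristic zero the same condition is
expressed by the axioms of a projective plane.

Two problems are left open. We do not know whether Theorem~\ref{th:planes}
holds in infinite dimension or in positive characteristic, where only the
characterization of Theorem~\ref{th:five} has been proved. We also do not
know whether, for $N\geq4$, right and left regions of a chain Desargues map
can coexist when they are separated by commutative octahedra.

\end{document}
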